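\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\one{{\mathbf 1}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\bra{\langle}
\def\ket{\rangle}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}
\pagestyle{plain}

\title{Higher spin currents of deformed symmetric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a unitary vertex operator superalgebra with $\cN=2$ supersymmetry. Each $a\in V$ gives a single-trace current in the symmetric orbifold $(V^{\otimes N})^{S_N}$. We show that every supersymmetric marginal deformation from the sector twisted by a cycle lifts all quasi-primary single-trace currents of spin greater than two, at second order in conformal perturbation theory. If $V$ has no free fermions, the surviving single-trace currents form exactly the $\cN=2$ or the small $\cN=4$ superconformal algebra. They generate all surviving currents up to a spin which grows linearly with $N$. The result applies in particular to the $\cN=2$ minimal models and to all K3 theories.
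\end{abstract}

\keywords{symmetric orbifold; unitary vertex superalgebra; twisted module; screening operator; higher spin current; conformal perturbation theory}
\maketitle

\section{Introduction}

A holomorphic field of a two-dimensional conformal field theory is {\it lifted} by a marginal deformation if it acquires an anomalous dimension. In a unitary theory this can first happen at second order, where it is decided by linear algebra. Write the deformation as $\sum \phi\otimes\bar\phi$, with the right-moving factors $\bar\phi$ linearly independent. Each left-moving factor $\phi$ has weight one and defines a screening operator
\begin{equation}\label{defq}
Q_\phi x=\sum_{n\geq 0}\frac{(-1)^n}{n!}L_{-1}^n\,x_{(n)}\phi .
\end{equation}
The matrix of second order anomalous dimensions is a positive multiple of the Gram matrix of the vectors $\sum Q_\phi x\otimes\bar\phi$; see \cite{Z} and Sections 4 and 5 of \cite{GPZ}. So $x$ is unlifted at this order precisely when every $Q_\phi x$ vanishes. We take this criterion as the definition.

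The question is of particular interest for symmetric orbifolds. If the seed theory has chiral algebra $V$, its $N$th symmetric orbifold has chiral algebra $(V^{\otimes N})^{S_N}$, which contains the {\it single-trace current}
$$\Delta_N a=\sum_{i=1}^N \one\otimes\cdots\otimes a\otimes\cdots\otimes\one \qquad (a\text{ in position } i)$$
for each $a\in V$. In the AdS$_3$/CFT$_2$ correspondence these currents are dual to the massless higher spin fields of a tensionless string \cite{GG}. A marginal field from a twisted sector is expected to turn on the tension and to lift all of them, apart from a superconformal algebra. This is a necessary condition for the moduli space to contain a supergravity point.

So far the expectation has been tested by explicit computation. For the seed $T^4$, Gaberdiel, Peng and Zadeh \cite{GPZ} diagonalized the lifting matrix at low spin, and computed its diagonal entries on quadratic and cubic fields of higher spin. Further low-lying states were treated in \cite{GM}\cite{BKZ}. Symmetric orbifolds of $\cN=2$ minimal models were proposed as holographic theories in \cite{BBCHK}; see also \cite{BBCH}. The closest work to ours is that of Apolo, Belin, Bintanja, Castro and Keller \cite{ABBCK}. They considered $\cN=2$ seeds and twisted moduli, and found that the unprotected currents of spins $2$, $\frac52$ and $3$ built from the superconformal algebra of the seed are lifted. As they point out, the general expectation is far from being a theorem. One difficulty is that the size of the lifting matrix grows rapidly with the spin. Another is that its entries depend on the seed and on the twist.

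In this paper, we settle the problem for single-trace currents of all spins, for all $\cN=2$ seeds and all twists. Let $V$ be a unitary vertex operator superalgebra with $\cN=2$ generators $J,G^\pm,L$, and let $N\geq w\geq 2$. Fix a nonzero real marginal deformation from the sector twisted by a $w$-cycle which preserves the $\cN=2$ algebra. Let $\cU_N\subset (V^{\otimes N})^{S_N}$ be the algebra of unlifted currents, and let
$$A=\{a\in V|\ \Delta_N a\in \cU_N\}.$$
Precise definitions are given in Section \ref{sectwist}, where we will see that $A$ does not depend on $N$. Let $\cD_N\subset\cU_N$ be the vertex subalgebra generated by $\Delta_NA$.

\begin{thm}\label{mainthm} For any such $V$, $w$ and deformation, the following hold.
\begin{enumerate}
\item $A$ is spanned by $L$, by its own elements of weight at most $\frac32$, and by their derivatives. In particular, every nonzero quasi-primary single-trace current of spin greater than two is lifted.
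\item Every element of $\cU_N$ of spin less than $N-w+2-\frac12\dim V_{1/2}$ lies in $\cD_N$.
\end{enumerate}
\end{thm}

We do not assume that $V$ is rational or finitely generated, or that it has a free field realization. The proof of (1) has three steps. First, we show that $L$ is the only unlifted stress tensor. A second one would split $L$ into commuting Virasoro elements, and a twist field has positive weight for both. Second, we show that no unlifted current of spin three has a component along $\no{JL}$. For this we filter the twisted module by degree in the fractional modes of $J$, and read off an obstruction from the leading terms of \eqref{defq}. Third, supersymmetry produces from these two facts a field of spin four which is orthogonal to $A$. Its zero mode is strictly positive on suitably chosen states, and this excludes all higher spins at once. The idea of reducing a question about all higher spin currents to one of fixed small spin is due to Maldacena and Zhiboedov \cite{MZ}, who used it in three dimensions.

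In the absence of free fermions we can also determine the fields of low weight.

\begin{cor}\label{maincor} If $V_{1/2}=0$, then $A$ is the $\cN=2$ or the small $\cN=4$ superconformal algebra. Hence in spins less than $N-w+2$, the algebra $\cU_N$ coincides with the vertex algebra generated by the diagonal superconformal currents.
\end{cor}

Some restriction on the spin is unavoidable in Theorem \ref{mainthm}(2), since spectral flow operators involving all $N$ copies are never lifted; see Section \ref{secex}. We do not classify the multi-trace currents beyond our bound. We also prove only that the second order anomalous dimensions are positive, and say nothing about their size or about finite coupling.

\section{Unitary vertex superalgebras}

We refer to \cite{K} for vertex superalgebras and to \cite{CGH} for unitarity. Throughout, $V=\bigoplus_{s\in\frac12\ZZ_{\geq0}}V_s$ is a vertex operator superalgebra with $V_0=\CC\one$ and $\dim V_s<\infty$, in which $V_s$ has parity $2s$. We use the words weight and spin interchangeably. For $a\in V_s$ we write
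$$Y(a,z)=\sum_n a_{(n)}z^{-n-1}=\sum_n a_nz^{-n-s},\qquad \no{ab}=a_{(-1)}b,\qquad \partial=L_{-1}.$$
A vector is {\it quasi-primary} if $L_1$ annihilates it. For even $a$ or even $b$, skew-symmetry reads
\begin{equation}\label{skew}
a_{(n)}b=-\sum_{i\geq0}\frac{(-1)^{n+i}}{i!}\partial^i\big(b_{(n+i)}a\big).
\end{equation}
The sign is reversed if both are odd.

Unitarity means that $V$ carries a positive definite Hermitian form $\bra\,,\ket$, antilinear in the first variable, and an antiunitary automorphism $\theta$ fixing $L$, with the following property. For quasi-primary $a\in V_s$,
$$(a_n)^\dagger=(a^*)_{-n},$$
where $a^*$ is a scalar multiple of $\theta a$. If $s$ is an integer, then $a^*=(-1)^s\theta a$. We call $a$ {\it Hermitian} if $a^*=a$. Quasi-primary vectors are orthogonal to all derivatives, and all vectors of weight one are quasi-primary.

We assume that $V$ contains quasi-primary fields $J=J^*$ and $G^\pm=(G^\mp)^*$, of weights $1$ and $\frac32$, such that
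\begin{gather*}
[L_m,J_n]=-nJ_{m+n},\qquad [L_m,G^\pm_r]=(\tfrac m2-r)G^\pm_{m+r},\\
[J_m,J_n]=\tfrac c3m\,\delta_{m+n,0},\qquad [J_m,G^\pm_r]=\pm G^\pm_{m+r},\qquad \{G^\pm_r,G^\pm_t\}=0,\\
\{G^+_r,G^-_t\}=2L_{r+t}+(r-t)J_{r+t}+\tfrac c3(r^2-\tfrac14)\delta_{r+t,0}.
\end{gather*}
Here $c>0$ is the central charge of $V$. The eigenvalue of $J_0$ is called the {\it charge}. A nonzero vector of weight $s$ and charge $q$ satisfies $|q|\leq 2s$, because $2L_0\pm J_0=\{G^+_{\pm1/2},G^-_{\mp1/2}\}$ is nonnegative. The operators $\delta^\pm=G^\pm_{-1/2}$ are odd derivations of all products. They commute with $\partial$ and satisfy
\begin{equation}\label{delta}
\delta^\pm J=\mp G^\pm,\qquad \delta^\pm G^\pm=0,\qquad \delta^\pm G^\mp=2L\pm\partial J,\qquad \delta^\pm L=\tfrac12\partial G^\pm .
\end{equation}

\section{Twisted modules and screening operators}\label{sectwist}

Fix $w\geq2$, let $g$ be the cyclic permutation of $V^{\otimes w}$, and write $\Delta=\Delta_w$. Let $M$ be a $g$-twisted $V^{\otimes w}$-module; see \cite{BDM} for these modules. The operators $L_n$ on $M$ are the modes of $\Delta L$. For $a\in V_s$ with $s\in\ZZ$, define operators on $M$ by
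$$a[n]=w\,(a\otimes\one\otimes\cdots\otimes\one)_{n/w},\qquad n\in\ZZ.$$
Each $a[n]$ is a mode of an eigenvector of $g$, and it lowers the weight by $n/w$. We have $a[wm]=(\Delta a)_m$ and $\one[n]=w\delta_{n,0}$, as well as
\begin{equation}\label{twcomm}
\big[a[m],b[n]\big]=\sum_{i\geq0}\binom{m/w+s-1}{i}(a_{(i)}b)[m+n].
\end{equation}
We call $M$ {\it unitary} if it has a positive definite Hermitian form with $a[n]^\dagger=a^*[-n]$ for all quasi-primary $a$ of integer weight, and $L_0$ is diagonalizable with finite-dimensional eigenspaces and nonnegative eigenvalues.

If $e\in V_2$ is a Virasoro element of central charge $c_e$, then \eqref{twcomm} gives
\begin{equation}\label{twvir}
\big[e[m],e[n]\big]=\frac{m-n}{w}\,e[m+n]+\frac{c_e}{12}\Big(\frac{m^3}{w^2}-m\Big)\delta_{m+n,0}.
\end{equation}

\begin{lemma}\label{positive} Let $M$ be unitary, and let $e\in V_2$ be a Hermitian quasi-primary Virasoro element with $c_e>0$. Then $e[0]$ is diagonalizable on $M$ with positive eigenvalues. In particular, all weights of $M$ are positive.
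\end{lemma}

\begin{proof} The operator $e[0]$ is Hermitian and preserves the weight spaces. Applying $e[1]$ to an eigenvector lowers both its eigenvalue and its weight. It is therefore enough to treat an eigenvector $v$ with $e[1]v=0$. If its eigenvalue is $h$, then
$$0\leq\|e[-1]v\|^2=\Big(\frac{2h}w-\frac{c_e}{12}\big(1-w^{-2}\big)\Big)\|v\|^2,$$
so $h>0$.
\end{proof}

A {\it deformation of twist $w$} will mean a nonempty set $\Phi$ of nonzero vectors $\phi$ of weight one and definite parity, each lying in a unitary $g$-twisted module. These are the left-moving factors of the marginal field in the $g$-twisted sector. Since $M$ is an untwisted module over $(V^{\otimes w})^g$, formula \eqref{defq} defines a map $Q_\phi:(V^{\otimes w})^g\rightarrow M$. Up to sign it is the operator $\phi_{(0)}$ in the square-zero extension $(V^{\otimes w})^g\oplus M$ \cite{Li}. Hence it is a derivation, and its kernel is a vertex subalgebra. For a real deformation a current and its conjugate are lifted together, so we define
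$$K=\{x\in(V^{\otimes w})^g|\ Q_\phi x=Q_\phi\theta x=0\ \text{for all}\ \phi\in\Phi\}.$$
This is a $\theta$-invariant vertex subalgebra.

We assume from now on that the deformation is {\it supersymmetric}, that is, $\Delta J,\Delta G^\pm\in K$. It follows that $\Delta L\in K$. The standard moduli $\phi=G^\mp_{-1/2}\varphi$, where $\varphi$ is a chiral or antichiral primary of weight $\frac12$, have this property.

For $N\geq w$, the marginal field of the symmetric orbifold is obtained by placing the vacuum in the remaining $N-w$ factors and summing over all $w$-cycles. Different cycles give different twisted sectors, and they all impose the same condition on an $S_N$-invariant current. The screening operator of $\phi\otimes\one^{\otimes(N-w)}$ is $Q_\phi\otimes\text{id}$. So the algebra of unlifted currents is
\begin{equation}\label{defu}
\cU_N=(V^{\otimes N})^{S_N}\cap\big(K\otimes V^{\otimes(N-w)}\big).
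\end{equation}
In particular, $A=\{a\in V|\ \Delta a\in K\}$ for all $N\geq w$.

We have $(\Delta a)_{(n)}\Delta b=\Delta(a_{(n)}b)$ for $n\geq0$. Therefore $A$ is closed under $\partial$, $\theta$, and all products $a_{(n)}b$ with $n\geq0$, and it contains $\one,J,G^\pm,L$. In particular, $A$ is graded by weight and charge, and is stable under $L_n$ for $n\geq-1$, $G^\pm_r$ for $r\geq-\frac12$, and $J_n$ for $n\geq0$. It need not be closed under Wick products.

Fix $\phi\in\Phi$, lying in $M$. By Lemma \ref{positive}, any operator which lowers the weight by at least one annihilates $\phi$. Thus for $a\in A$ of weight $1$, $2$, or $3$ respectively,
\begin{gather}
a[0]\phi=0,\label{eqone}\\
a[-w]\phi-L_{-1}a[0]\phi=0,\label{eqtwo}\\
a[-2w]\phi-L_{-1}a[-w]\phi+\tfrac12L_{-1}^2a[0]\phi=0.\label{eqthree}
\end{gather}

\section{Currents of spin two}

To produce Virasoro elements we use the variational argument of Meyer and Neutsch \cite{MN}; see also \cite{M}.

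\begin{thm}\label{spintwo} $A_2=\CC L\oplus\partial A_1$.
\end{thm}

\begin{proof} The space $A_2$ is the direct sum of $\partial A_1$ and its subspace of quasi-primary vectors. The latter is the complexification of the real space $B$ of its Hermitian elements. Suppose that $\dim B>1$. For $t,t'\in B$, put
$$t\circ t'=\tfrac12\big(t_{(1)}t'+t'_{(1)}t\big)=t_0t'-\tfrac12\partial(t_1t').$$
This is the quasi-primary part of $t_0t'$, and it lies in $B$. The real trilinear form $\bra t'',t\circ t'\ket=\bra t'',t_0t'\ket$ is symmetric, since $\circ$ is commutative and $t_0$ is Hermitian. Also $L\circ t=2t$.

Consider $F(t)=\bra t,t\circ t\ket$ on the unit sphere of $B$. If $\hat L=L/\|L\|$ and $t$ is a unit vector orthogonal to $L$, then
$$F(\hat L\cos\epsilon+t\sin\epsilon)=\frac2{\|L\|}\big(1+\tfrac32\epsilon^2\big)+O(\epsilon^3).$$
Hence the maximum of $F$ is positive and is attained at a point $t\neq\pm\hat L$. At this point $t\circ t=F(t)t$, so $e=2t/F(t)$ satisfies $e\circ e=2e$. By \eqref{skew},
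$$e_{(0)}e=\partial e,\qquad e_{(1)}e=2e,\qquad e_{(2)}e=0,\qquad e_{(3)}e=\|e\|^2\one.$$
Moreover $\bra L,e\ket=\frac12\bra L,e\circ e\ket=\|e\|^2$, so $L_{(n)}e=e_{(n)}e$ for all $n\geq0$. Thus $e$ and $e'=L-e$ are commuting Hermitian Virasoro elements, of positive central charges $2\|e\|^2$ and $2\|e'\|^2$.

Write $\phi=\sum_h\phi_h$, where $\phi_h\neq0$ and $e[0]\phi_h=h\phi_h$. Then $e'[0]\phi_h=(1-h)\phi_h$, so $0<h<1$ by Lemma \ref{positive}. Equation \eqref{eqtwo} for $e$ becomes
$$\sum_h(1-h)\,e[-w]\phi_h=\sum_h h\,e'[-w]\phi_h.$$
The terms on the left have the distinct $e[0]$-eigenvalues $h+1>1$, while those on the right have eigenvalues $h<1$. So $e[-w]\phi_h=0$ for every $h$. This is impossible, since $\|e[-w]\phi_h\|^2=2h\|\phi_h\|^2$.
\end{proof}

\section{Currents of spin three}

Theorem \ref{spintwo} alone does not bound the spins in $A$. For example, let $U$ be the $\cN=2$ vertex algebra with $c=1$. Then $\Delta_mU\subset U^{\otimes m}$ has a unique stress tensor and all the closure properties of $A$, but it contains quasi-primary fields of unbounded spin. The next result uses the twisted module a second time.

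\begin{thm}\label{spinthree} The field $\no{JL}$ is orthogonal to $A$.
\end{thm}

The proof occupies the rest of this section. Let $H=\sqrt{3/c}\,J$, so that $H_{(1)}H=\one$, and let $C\subset V$ be the commutant of $H$. Then $L=\frac12\no{HH}+\ell$, where $\ell\in C$ is a Hermitian Virasoro element of central charge $c-1$, possibly zero.

The vector $H_{-1}L$ is quasi-primary, of weight three and charge zero. If the theorem fails, there is a Hermitian quasi-primary $a\in A_3$ of charge zero with $\bra L,H_1a\ket\neq0$. The vector $H_1a\in A_2$ is fixed by $\theta$. By Theorem \ref{spintwo}, we can rescale $a$ by a real number so that
$$H_1a=L+\partial j,\qquad j\in A_1,\qquad j^*=-j,\qquad H_0j=0.$$
From $L_1a=0$ we obtain $H_2a=-L_1H_1a=-2j$ and $H_3a=-\frac12L_1H_2a=0$. Now $H_2H_1a=2H_1j$ and $H_1H_2a=-2H_1j$, so $H_1j=0$ and $j\in C$. These formulas determine $a$ modulo $C$:
\begin{equation}\label{forma}
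a=\tfrac16H_{-1}^3\one+H_{-1}\ell+H_{-1}\partial j-H_{-2}j+b,\qquad b\in C_3.
\end{equation}

Put $\alpha_i=H[i]$, so that $[\alpha_i,\alpha_{i'}]=i\delta_{i+i',0}$. Then
$$M=\CC[x_1,x_2,\dots]\otimes\Omega,\qquad \alpha_{-i}=x_i,\qquad \alpha_i=i\frac{\partial}{\partial x_i}\qquad(i>0),$$
where $\Omega$ is the common kernel of the $\alpha_i$ with $i>0$. The modes of $C$ act on $\Omega$, and $x_i$ has weight $i/w$. Since $\Omega$ has positive weights, {\it only monomials of weight less than one occur in $\phi$}. By \eqref{eqone}, $\alpha_0\phi=j[0]\phi=0$.

Wick's theorem applied to \eqref{forma} gives
\begin{equation}\label{modesa}
\begin{split}
a[n]={}&\frac1{6w^2}\sum_{i+i'+i''=n}\no{\alpha_i\alpha_{i'}\alpha_{i''}}+\gamma\alpha_n\\
&+\frac1w\sum_{i}\alpha_i\Big(\ell[n-i]+\frac{2i-n}w\,j[n-i]\Big)+b[n].
\end{split}
\end{equation}
Here the colons denote normal ordering of modes, and $\gamma$ is a constant coming from the twisted self-contraction of $H$. Its value will not matter. Similarly, $L_{-1}=\frac1{2w}\sum_i\no{\alpha_i\alpha_{-w-i}}+\ell[-w]$.

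We study \eqref{eqthree} modulo the $L_{-1}$-stable subspace $x_wM+x_{2w}M+\cdots$. The operators $\alpha_0,\alpha_w,\alpha_{2w},\dots$ annihilate $\phi$. So we may delete from \eqref{modesa} every term containing an $\alpha_i$ with $w\,|\,i$, including the term $\gamma\alpha_n$. On the quotient,
\begin{equation}\label{translation}
L_{-1}=\sigma+d+\ell[-w],\qquad \sigma=\frac1{2w}\sum_{i=1}^{w-1}x_ix_{w-i},\qquad d=\frac1w\sum_{i>0}i\,x_{i+w}\frac\partial{\partial x_i}.
\end{equation}
In what follows, {\it degree} means degree in the variables $x_i$.

\begin{lemma}\label{bigtwist} Equation \eqref{eqthree} for $a$ cannot hold if $w\geq3$.
\end{lemma}

\begin{proof} Let $\bar\phi$ be the component of $\phi$ of highest degree $p$. The operator $a[0]$ raises the degree by at most one; let $\psi$ be the component of $a[0]\phi$ of degree $p+1$. The operators $a[-w]$ and $a[-2w]$ raise the degree by at most three, and the leading part of $a[-w]$ is multiplication by
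$$\tau=\frac1{6w^2}\sum_{\substack{i+i'+i''=w\\ i,i',i''>0}}x_ix_{i'}x_{i''}\neq0.$$
In degree $p+5$, equation \eqref{eqthree} reads $-\sigma\tau\bar\phi+\frac12\sigma^2\psi=0$. Hence $\sigma$ divides $\tau\bar\phi$.

If $w\geq4$, then $\sigma$ is a quadratic form of rank $w-1\geq3$, so it is irreducible. It does not divide $\tau$, which has the same weight and a different degree. It does not divide $\bar\phi$, whose monomials have smaller weight. This is a contradiction.

Now let $w=3$. Then $\sigma=\frac13x_1x_2$ and $\tau=\frac1{54}x_1^3$, so $x_2$ divides $\bar\phi$. The monomials of weight less than one are $1,x_1,x_2,x_1^2$. Therefore
$$\phi=x_2u+u',$$
where $u,u'\in\Omega$ have weights $\frac13$ and $1$, and $u\neq0$. Pair the factor $\Omega$ in \eqref{eqthree} with $u$, and keep the terms of degree two. The pairing vanishes on the image of $\ell[-3]$, so $L_{-1}$ acts as $\sigma+d$, which preserves the parity of the degree.

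We claim that for $n\in3\ZZ$, the even degree part of the pairing of $a[n]\phi$ with $u$ comes only from the cubic term of \eqref{modesa} acting on $x_2u$. Indeed, the cubic term and $b[n]$ applied to $u'$ give vectors orthogonal to $u$, by weight. The term $b[n]$ applied to $x_2u$, and the mixed terms applied to $u'$, have degree one. A mixed term applied to $x_2u$ can pair with $u$ only if $i=n$, and such terms have been deleted. This proves the claim.

The cubic term applied to $x_2$ has components of degrees four and two. The latter is $\frac19\sum x_ix_{i'}$, summed over positive $i,i'$ prime to $3$ with $i+i'=2-n$. So the degree two part of \eqref{eqthree} is $\|u\|^2$ times
$$\tfrac19\Big(2x_1x_7+x_4^2-2\,d(x_1x_4)+\tfrac12\,d^2(x_1^2)\Big).$$
Since $d(x_1^2)=\frac23x_1x_4$ and $d(x_1x_4)=\frac13x_4^2+\frac43x_1x_7$, this equals $\frac2{81}(2x_4^2-x_1x_7)$, which is nonzero.
\end{proof}

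\begin{lemma}\label{twisttwo} Equation \eqref{eqthree} for $a$ cannot hold if $w=2$.
\end{lemma}

\begin{proof} Here $\phi=x_1u+u'$, where $u,u'\in\Omega$ have weights $\frac12$ and $1$. Both are annihilated by $\alpha_0$ and $j[0]$, and $\ell[1]u=j[1]u=0$ by weight. The cubic term of \eqref{modesa} is absent, since three odd integers cannot have an even sum. We find
\begin{align*}
a[0]\phi={}&p_0+x_1p_1,\\
a[-2]\phi={}&p_2+\tfrac12x_1^2\,\ell[-1]u+x_1p_3+\tfrac12x_3\big(\ell[1]-2j[1]\big)u',\\
a[-4]\phi={}&p_4+\tfrac12x_1^2\big(\ell[-3]+j[-3]\big)u+\tfrac12x_1x_3\big(\ell[-1]-j[-1]\big)u\\
&+x_1p_5+\tfrac12x_3\big(\ell[-1]-j[-1]\big)u'+\tfrac12x_5\big(\ell[1]-3j[1]\big)u',
\end{align*}
where $p_0,\dots,p_5\in\Omega$. We will only need the values
$$p_2=\big(\tfrac12\ell[-3]+j[-3]\big)u+b[-2]u',\qquad p_5=\tfrac12\big(\ell[-3]+j[-3]\big)u'+b[-4]u.$$
In \eqref{translation} we have $\sigma=\frac14x_1^2$ and $d(x_1^2)=x_1x_3$.

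Consider the part of \eqref{eqthree} of odd degree. Degree five gives $p_1=0$. Degree three then shows that the odd part of $a[-2]\phi$ vanishes. Consequently the odd part of $a[-4]\phi$ vanishes as well. We conclude that
\begin{equation}\label{oddpart}
\ell[1]u'=j[1]u'=0,\qquad \ell[-1]u'=j[-1]u',\qquad p_5=0.
\end{equation}
In the part of even degree, the coefficients of $x_1^4$, $x_1x_3$ and $x_1^2$ give
\begin{gather}
-\tfrac18\ell[-1]u+\tfrac1{32}p_0=0,\label{evena}\\
\tfrac12\big(\ell[-1]-j[-1]\big)u-\tfrac12\ell[-1]u+\tfrac18p_0=0,\label{evenb}\\
\tfrac12\big(\ell[-3]+j[-3]\big)u-\tfrac12\ell[-2]\ell[-1]u-\tfrac14p_2+\tfrac14\ell[-2]p_0=0.\label{evenc}
\end{gather}
The first two equations imply $\ell[-1]u=j[-1]u$.

Let $v$ be either of $u,u'$, and assume $v\neq0$. We have shown that $\ell[1]$, $j[1]$ and $j[0]$ annihilate $v$, and that $\ell[-1]v=j[-1]v$. By \eqref{twcomm},
$$\big[j[1],\ell[-1]\big]=\tfrac12j[0],\qquad \big[j[1],j[-1]\big]=-\|j\|^2.$$
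Applying $j[1]$ to $\ell[-1]v=j[-1]v$ therefore gives $j=0$. Thus $\ell[\pm1]v=0$. Since $v\in\Omega$ and $\alpha_0v=0$, we also have $\no{HH}[\pm1]v=0$, and so $L[\pm1]v=0$. By \eqref{twvir}, $[L[1],L[-1]]=L_0-\frac c{16}$, so $v$ has weight $\frac c{16}$.

It follows that either $c=8$ and $u'=0$, or $c=16$ and $u=0$. In both cases \eqref{twvir} yields $\ell[0]v=\frac{c-1}{16}v$ and
$$\|\ell[-3]v\|^2=\Big(3\cdot\frac{c-1}{16}+\frac{5(c-1)}{16}\Big)\|v\|^2\neq0.$$
If $u=0$, this contradicts $p_5=0$. If $u'=0$, then $p_0=0$ by \eqref{evena} and $p_2=\frac12\ell[-3]u$. Equation \eqref{evenc} becomes $\frac38\ell[-3]u=0$, which is again a contradiction.
\end{proof}

Lemmas \ref{bigtwist} and \ref{twisttwo} prove Theorem \ref{spinthree}.

\section{Currents of higher spin}

The twisted module plays no further role. Let $A^\perp$ be the orthogonal complement of $A$ in $V$.

\begin{lemma}\label{threepoint} Let $a\in A_s$ be quasi-primary, and let $y\in A^\perp$ have integer weight $r\leq2s-1$. Then $\bra a,y_0a\ket=0$.
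\end{lemma}

\begin{proof} Since $a$ is orthogonal to derivatives, \eqref{skew} gives
$$\bra a,y_{(r-1)}a\ket=\pm\bra a,a_{(r-1)}y\ket=\pm\big\bra (a^*)_{(2s-r-1)}a,\,y\big\ket.$$
As $2s-r-1\geq0$, the vector $(a^*)_{(2s-r-1)}a$ lies in $A$.
\end{proof}

Let $\cL\subset A$ be the span of $\one,J,G^\pm,L$ and their derivatives, and put $\cP=\cL\oplus A^\perp$. The space $A^\perp$ is stable under $\partial$ and $\delta^\pm$, because $A$ is stable under the adjoint operators $L_1$ and $G^\mp_{1/2}$. Hence $\cP$ is stable under $\partial$ and $\delta^\pm$. Interchanging the factors in a Wick product of two elements of $\cL$ changes it, apart from the sign for odd factors, by an element of $\cL$.

\begin{lemma}\label{spinfour} The following field of weight four lies in $A^\perp$:
$$y=4L_{-2}^2\one-J_{-2}^2\one+2G^+_{-5/2}G^-_{-3/2}\one-\tfrac{10}3L_{-4}\one-J_{-4}\one.$$
\end{lemma}

\begin{proof} The field $\no{JJ}$ is quasi-primary, so it lies in $\cP$ by Theorem \ref{spintwo}. By Theorem \ref{spinthree}, $\no{JL}\in\cP$. From \eqref{delta} we get
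$$\delta^+\delta^-\no{JJ}\equiv4\,\no{JL}-2\,\no{G^+G^-}+\partial\,\no{JJ}\pmod{\cL},$$
so $\no{G^+G^-}\in\cP$. Next, $\delta^-\no{G^+G^-}=\no{(2L-\partial J)G^-}$, and therefore
$$\delta^+\delta^-\no{G^+G^-}\equiv 4\,\no{LL}-\no{\partial J\,\partial J}+2\,\no{\partial G^+G^-}\pmod{\cL}.$$
Call the right hand side $y'$. It lies in $\cP$, and it is the sum of the first three terms of $y$. Since $\cL\subset A$, the component of $y'$ in $\cL$ is its orthogonal projection to $\cL$.

The part of $\cL$ of weight four and charge zero has the orthogonal basis $L_{-4}\one$, $J_{-4}\one$, with squared norms $5c$ and $\frac43c$. The commutation relations give
$$L_4y'=\big(12c-\tfrac43c+6c\big)\one=\tfrac{50}3c\,\one,\qquad J_4y'=\tfrac43c\,\one.$$
So the projection is $\frac{10}3L_{-4}\one+J_{-4}\one$, and the difference $y$ lies in $A^\perp$.
\end{proof}

The zero modes of the terms of $y$ are
\begin{align*}
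\no{LL}_0&=L_0^2+2L_0+2\sum_{n>0}L_{-n}L_n,\\
\no{\partial J\,\partial J}_0&=J_0^2-2\sum_{n>0}(n^2-1)J_{-n}J_n,\\
\no{\partial G^+G^-}_0&=2L_0-J_0+\sum_{r>0}\Big((r-\tfrac32)G^+_{-r}G^-_r+(r+\tfrac32)G^-_{-r}G^+_r\Big),
\end{align*}
together with $(L_{-4}\one)_0=3L_0$ and $(J_{-4}\one)_0=-J_0$. Here $r$ runs over $\frac12+\ZZ$. Adding these, we obtain
\begin{equation}\label{zeromode}
\begin{split}
y_0={}&(2L_0-J_0)(2L_0+J_0+1)+\sum_{n>0}\Big(8L_{-n}L_n+2(n^2-1)J_{-n}J_n\Big)\\
&+\sum_{r>0}\Big((2r-3)G^+_{-r}G^-_r+(2r+3)G^-_{-r}G^+_r\Big).
\end{split}
\end{equation}
Every term in the two sums is a nonnegative operator, with the single exception of $-2G^+_{-1/2}G^-_{1/2}$.

\begin{proof}[Proof of Theorem \ref{mainthm}(1)] Let $A'\subset A$ be the span of $L$, of $\bigoplus_{s\leq3/2}A_s$, and of their derivatives. By Theorem \ref{spintwo}, $A'$ contains $A_s$ for all $s\leq2$. Together with \eqref{delta}, this shows that $A'$ is stable under $\delta^\pm$. It is also stable under $J_0$ and $\theta$.

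Suppose that $A'\neq A$. Choose a nonzero $a\in A$ orthogonal to $A'$, of definite charge $q$ and of least possible weight $s$. Then $s\geq\frac52$. Replacing $a$ by $\theta a$ if necessary, we may assume $-2s\leq q\leq0$. The vectors $G^\pm_{1/2}a$ lie in $A$, are orthogonal to $A'$, and have smaller weight, so they vanish. Hence $L_1a=\frac12\{G^+_{1/2},G^-_{1/2}\}a=0$.

Since $4\leq2s-1$, Lemmas \ref{threepoint} and \ref{spinfour} give $\bra a,y_0a\ket=0$. On the other hand, the exceptional term in \eqref{zeromode} annihilates $a$, so
$$\bra a,y_0a\ket\geq(2s-q)(2s+q+1)\|a\|^2\geq2s\|a\|^2>0.$$
This contradiction shows that $A=A'$.
\end{proof}

\section{Multi-trace currents}

Write $V=\CC\one\oplus V_+$, where $V_+=\bigoplus_{s>0}V_s$, and let $A_+=A\cap V_+$. An element $X\in(V^{\otimes N})^{S_N}$ is determined by its components $X_m\in V_+^{\otimes m}$ in the summands $V_+^{\otimes m}\otimes\one^{\otimes(N-m)}$, for $0\leq m\leq N$. Each $X_m$ is a symmetric tensor in the super sense. The {\it length} of $X$ is the largest $m$ with $X_m\neq0$.

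\begin{lemma}\label{length} Every $X\in\cU_N$ of length at most $N-w+1$ lies in $\cD_N$.
\end{lemma}

\begin{proof} We use induction on the length $m$, the case $m=0$ being trivial. Let $\lambda$ be a homogeneous linear functional on $V_+^{\otimes(m-1)}$. Since $m-1\leq N-w$, we can regard $\lambda$ as a functional on $V^{\otimes(N-w)}$ which is supported on the summand $V_+^{\otimes(m-1)}\otimes\one^{\otimes(N-w-m+1)}$. By \eqref{defu}, $(\text{id}\otimes\lambda)X\in K$.

This element of $V^{\otimes w}$ is $S_w$-invariant and has length at most one. So it equals $\Delta a$ plus a multiple of the vacuum, where $a=(\text{id}\otimes\lambda)X_m$. Hence $a\in A_+$ for every $\lambda$. Thus $X_m\in A_+\otimes V_+^{\otimes(m-1)}$, and by symmetry $X_m\in A_+^{\otimes m}$.

For $a_1,\dots,a_m\in A_+$, the iterated Wick product of $\Delta_Na_1,\dots,\Delta_Na_m$ lies in $\cD_N$ and has length at most $m$. Its $m$th component is the sum of all permutations of $a_1\otimes\cdots\otimes a_m$, with the usual signs. Subtracting a linear combination of such products from $X$, we reduce its length.
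\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(2)] Since $V_{1/2}$ is odd, a symmetric tensor has at most $\dim V_{1/2}$ factors of weight $\frac12$. So a homogeneous element of length $m$ has spin at least $m-\frac12\dim V_{1/2}$. Under the stated bound on the spin we get $m\leq N-w+1$, and Lemma \ref{length} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}] By Theorem \ref{mainthm} it remains to determine $\mathfrak k=A_1$ and $S=A_{3/2}$. The space $\mathfrak k$ is the complexification of a compact Lie algebra, and it acts on $S$ by zero modes. Since $V_{1/2}=0$, all elements of $S$ are quasi-primary and are annihilated by the positive modes of $\mathfrak k$.

Let $j\in\mathfrak k$ be Hermitian. The field $\no{jj}$ is quasi-primary and $\bra L,\no{jj}\ket=\|j\|^2$. By Theorem \ref{spintwo}, $\no{jj}-\frac2c\|j\|^2L$ lies in $A^\perp$. Lemma \ref{threepoint} with $s=\frac32$ and $r=2$ then gives
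\begin{equation}\label{clifford}
j_0^2=\tfrac3c\|j\|^2\qquad\text{on } S.
\end{equation}
Thus two nonzero orthogonal Hermitian currents act on $S\neq0$ by invertible anticommuting operators. They cannot commute, so $\mathfrak k$ has rank one. That is, $\mathfrak k=\CC J$ or $\mathfrak k\cong\mathfrak{sl}_2$.

For $G,G'\in S$ write $G_{(2)}G'=(G,G')\one$. This is a nondegenerate $\mathfrak k$-invariant symmetric form, and $(G,G')=\bra G^*,G'\ket$. The other two products are determined by
\begin{equation}\label{gg}
\bra j,G_{(1)}G'\ket=-\bra j_0G^*,G'\ket,\qquad G_{(0)}G'=\tfrac3c(G,G')L+\tfrac12\partial\big(G_{(1)}G'\big),
\end{equation}
where $j\in\mathfrak k$. The first formula follows from \eqref{skew}. The second follows from Theorem \ref{spintwo}, by applying $L_1$ and $L_2$ to $G_{(0)}G'$.

Take $G=G^++G^-$, and suppose that $G'\in S$ is orthogonal to $\CC G+\mathfrak kG$. Then $G_{(0)}G'=0$ by \eqref{gg}. As $G_{(0)}^2=2\partial$, this forces $G'=0$. So $\dim S\leq1+\dim\mathfrak k$.

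If $\mathfrak k=\CC J$, it follows that $S$ is spanned by $G^\pm$, and $A$ is the $\cN=2$ algebra. If $\mathfrak k\cong\mathfrak{sl}_2$, then $S$ is a sum of doublets by \eqref{clifford}. A single doublet has no invariant symmetric form, so there are exactly two. Formulas \eqref{clifford} and \eqref{gg} now fix all the operator products, and they are those of the small $\cN=4$ algebra at level $c/6$.
\end{proof}

\section{Concrete examples: minimal models and K3}\label{secex}

First, let the seed be an $\cN=2$ minimal model of type $A$. Then $c<3$, and $V$ is generated by $J,G^\pm,L$, so $V_{1/2}=0$. These theories have single-trace twisted moduli, whose twists depend on $c$ \cite{BBCHK}\cite{ABBCK}. The unitary small $\cN=4$ algebra requires $c\geq6$. So Corollary \ref{maincor} yields the following extension of the results of \cite{ABBCK} to all spins.

\begin{thm} Deform the $N$th symmetric orbifold of an $\cN=2$ minimal model of type $A$ by any single-trace modulus of twist $w$. The unlifted single-trace currents are spanned by the diagonal $\cN=2$ generators, the vacuum, and their derivatives. Every unlifted current of spin less than $N-w+2$ is an $\cN=2$ descendant of the vacuum.
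\end{thm}

The same conclusion holds for any seed with $c<6$ and $V_{1/2}=0$, whatever additional currents it has.

Next, let the seed be a K3 theory. Here $c=6$, $V_{1/2}=0$, and $V$ contains the small $\cN=4$ algebra, which is preserved by the moduli of twist two. The algebra $V$ itself varies over the moduli space of K3 theories, and is much larger at orbifold and Gepner points. The outcome does not depend on this.

\begin{thm} Deform the $N$th symmetric orbifold of any K3 theory by a modulus of twist two. The unlifted single-trace currents form the diagonal small $\cN=4$ algebra. Every unlifted current of spin less than $N$ is an $\cN=4$ descendant of the vacuum.
\end{thm}

For the seed $T^4$ we have $\dim V_{1/2}=4$. Theorem \ref{mainthm} then reduces the determination of $\cU_N$ in spins less than $N-2$ to the single-trace currents of spin at most $\frac32$, which were computed in \cite{GPZ}.

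Finally, we explain why the range of spins must depend on $N$. Suppose that $V$ contains an even spectral flow operator, that is, a nonzero even vector $\xi$ of charge $q>0$ with $J_n\xi=0$ for $n>0$ and weight $3q^2/2c$. Then $x=\xi^{\otimes w}$ satisfies $\partial x=\frac{3q}c(\Delta J)_{-1}x$. Since $(\Delta J)_n\phi=0$ for $n\geq0$, we obtain
$$\frac d{dz}Y(x,z)\phi=\frac{3q}c\sum_{n<0}(\Delta J)_nz^{-n-1}\,Y(x,z)\phi.$$
So $Y(x,z)\phi$ has no pole, and $Q_\phi x=0$. The same applies to $\theta x$, and hence $\xi^{\otimes N}\in\cU_N$. This current has spin $3Nq^2/2c$ and charge $Nq$. An $\cN=2$ descendant of the vacuum with this charge has spin at least $\frac12(Nq)^2+Nq$, which is larger as soon as $Nc\geq3$; compare \cite{BOSW}. So if $A$ is the $\cN=2$ algebra, then $\cU_N\neq\cD_N$ in a spin proportional to $N$. It remains to decide whether spectral flow accounts for all such exceptions when $N$ is large compared with $w$.

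\begin{thebibliography}{BBCHK}

\bibitem[ABBCK]{ABBCK} L. Apolo, A. Belin, S. Bintanja, A. Castro, and C. A. Keller, {\it Deforming symmetric product orbifolds: a tale of moduli and higher spin currents}, arXiv:2204.07590.

\bibitem[BDM]{BDM} K. Barron, C. Dong, and G. Mason, {\it Twisted sectors for tensor product vertex operator algebras associated to permutation groups}, Comm. Math. Phys. 227 (2002), 349--384.

\bibitem[BBCHK]{BBCHK} A. Belin, N. Benjamin, A. Castro, S. M. Harrison, and C. A. Keller, {\it $\cN=2$ minimal models: a holographic needle in a symmetric orbifold haystack}, SciPost Phys. 8 (2020), 084.

\bibitem[BBCH]{BBCH} N. Benjamin, S. Bintanja, A. Castro, and J. Hollander, {\it The stranger things of symmetric product orbifold CFTs}, arXiv:2208.11141.

\bibitem[BKZ]{BKZ} N. Benjamin, C. A. Keller, and I. G. Zadeh, {\it Lifting 1/4-BPS states in $AdS_3\times S^3\times T^4$}, arXiv:2107.00655.

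\bibitem[BOSW]{BOSW} N. Benjamin, H. Ooguri, S.-H. Shao, and Y. Wang, {\it Twist gap and global symmetry in two dimensions}, arXiv:2003.02844.

\bibitem[CGH]{CGH} S. Carpi, T. Gaudio, and R. Hillier, {\it From vertex operator superalgebras to graded-local conformal nets and back}, arXiv:2304.14263.

\bibitem[GG]{GG} M. R. Gaberdiel and R. Gopakumar, {\it Stringy symmetries and the higher spin square}, J. Phys. A 48 (2015), 185402.

\bibitem[GPZ]{GPZ} M. R. Gaberdiel, C. Peng, and I. G. Zadeh, {\it Higgsing the stringy higher spin symmetry}, JHEP 10 (2015), 101.

\bibitem[GM]{GM} B. Guo and S. D. Mathur, {\it Lifting at higher levels in the D1D5 CFT}, JHEP 11 (2020), 145.

\bibitem[K]{K} V. Kac, {\it Vertex algebras for beginners}, 2nd ed., University Lecture Series 10, Amer. Math. Soc., 1998.

\bibitem[Li]{Li} H. Li, {\it Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra 96 (1994), 279--297.

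\bibitem[MZ]{MZ} J. Maldacena and A. Zhiboedov, {\it Constraining conformal field theories with a higher spin symmetry}, J. Phys. A 46 (2013), 214011.

\bibitem[MN]{MN} W. Meyer and W. Neutsch, {\it Associative subalgebras of the Griess algebra}, J. Algebra 158 (1993), 1--17.

\bibitem[M]{M} M. Miyamoto, {\it Griess algebras and conformal vectors in vertex operator algebras}, J. Algebra 179 (1996), 523--548.

\bibitem[Z]{Z} A. B. Zamolodchikov, {\it Integrable field theory from conformal field theory}, Adv. Stud. Pure Math. 19 (1989), 641--674.

\end{thebibliography}

\end{document}
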